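\documentclass[10pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\uE}[1]{\overline{\mathbb{E}}^{\mathrm{#1}}}
\newcommand{\lE}[1]{\underline{\mathbb{E}}^{\mathrm{#1}}}
\newcommand{\Pt}[1]{\mathcal{P}^{\mathrm{#1}}}
\newcommand{\dd}{\,\mathrm{d}}

\title{A Classification of the Type-Invariant Inferences for\\ Continuous-Time Imprecise-Markov Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

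\begin{document}
\maketitle

\begin{abstract}
A set of rate matrices gives rise to three types of imprecise-Markov chain: its processes may be homogeneous Markov chains, arbitrary Markov chains, or processes with arbitrary memory. Expected hitting times are known to receive the same bounds from all three. We determine which other inferences do.

We treat all measurable functions, of subexponential growth, of the labels that a system displays until it hits its target. The three types always agree on such a function if and only if it is, almost everywhere, an accumulated reward with killing. This family has finitely many parameters. Agreement on one state space already forces this form, provided that each non-target label occurs twice. There is no approximate version: for every other function, assuming homogeneity can shrink the interval of expectations by an arbitrarily large factor.

We also characterize the functions on which the last two types agree. Among functions of finitely many time points, they are exactly the sum-products with non-negative factors.
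\end{abstract}

\section{Introduction}

We ask which inferences about a continuous-time \emph{imprecise-Markov chain} \citep{skulj,kds} are insensitive to the structural assumptions in the model. Such a model starts from a set $\Q$ of rate matrices, and reports the smallest and largest expectation of some quantity over a set of processes compatible with $\Q$. That set comes in three types. It may contain (i) the homogeneous Markov chains with a rate matrix in $\Q$, (ii) all Markov chains whose rates stay in $\Q$, or (iii) all processes whose rates stay in $\Q$, however they depend on the past. We call an inference \emph{type-invariant} if this choice never affects its bounds.

Someone who models the failure of a machine or the end of an epidemic can often bound the rates, but can rarely verify that they are constant or free of memory. For a type-invariant inference no such verification is needed, and an algorithm designed for one type serves the other two. It is therefore important to know exactly which inferences these are.

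Earlier work has supplied examples. \citet{ktd} proved that expected hitting times and hitting probabilities are type-invariant in discrete time; see \citet{sqk} and \citet{sk} for recent developments. \citet{krak} proved it for expected hitting times in continuous time. That paper is our starting point, and we keep its assumptions on $\Q$. \citet{dek} showed, in discrete time, that types (ii) and (iii) agree on inferences with a suitable sum-product decomposition. All of these are sufficient conditions.

To ask for a converse, we must say what an inference can see. We give each state a \emph{label}, such as ``up'', ``degraded'' or ``failed'', and let an inference be a function of the labels displayed until the target is hit. The hitting time needs only two labels. Giving every state its own label covers functions of the full trajectory.

Our first main result, Theorem~\ref{thm:class}, is that the type-invariant inferences are exactly the \emph{reward functionals}. These accumulate rewards at label-dependent rates and at changes of label, and may be killed in the same two ways. No continuity is assumed. The same form is forced by hypotheses that look much weaker: agreement of the upper bounds on a single state space in which each non-target label occurs twice; agreement of types (i) and (ii) alone; or agreement of the widths of their bounds up to a constant factor. For example, as soon as there are two non-target states, the only subexponential functions of the hitting time $\tau$ that share the property found by \citet{krak} are $a+b\tau$ and $a+be^{-\kappa\tau}$. For state spaces with unrepeated labels, Theorem~\ref{thm:criterion} gives an exact criterion.

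Our second main result, Theorem~\ref{thm:markov}, characterizes the inferences on which types (ii) and (iii) agree. It yields a converse to the sum-product law, in continuous time.

In the language of control, type-invariance says that stationary policies are optimal. For accumulated rewards this is classical \citep[e.g.][]{bt}, so our contribution lies in the converse. Its closest relatives are in discrete time. \citet{koopmans} and \citet{epstein} derive recursive utilities from the postulate that preferences about the future do not depend on the past; see also \citet{bowling}. Affine and exponential utilities are singled out in a similar way by \citet{pfanzagl} and \citet{marthe}. \citet{gimbert} gives a sufficient condition for stationary policies to be optimal, and \citet{bouyer} give a necessary and sufficient one, consisting of two abstract properties that range over all finite decision processes. From this literature we take the idea of exposing a dependence on the past by offering a choice between futures, which we use in Proposition~\ref{prop:tests}. To our knowledge, the explicit classification in continuous time, and the fact that one state space forces it, are new.

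Section~\ref{sec:prelim} introduces paths and inferences, and Section~\ref{sec:imc} the three types. Section~\ref{sec:values} studies how expectations respond to a change of rates. Section~\ref{sec:main} derives the main results, and Section~\ref{sec:summary} concludes. The longer proofs are in the appendices.

\section{Preliminaries}\label{sec:prelim}

We fix a finite set of \emph{labels}, divided into non-empty sets of \emph{transient} and \emph{terminal} labels, and a transient \emph{initial label} $o$. We write $\I$ for indicators, $\ones$ for the constant vector, and $d\cdot f$ for the inner product.

\subsection{Paths \& Histories}

A \emph{path} is a sequence $w=(c_0,s_0;\dots;c_{n-1},s_{n-1};c_n)$ with $n\geq0$. Here $c_n$ is terminal, the other labels are transient, consecutive labels differ, and $s_i>0$ is the \emph{sojourn} in $c_i$. We also view a path as a right-continuous function $t\mapsto Y_t$ that stays at $c_n$ from time $\tau=\sum_is_i$ on.

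A \emph{history} $\alpha=(c_0,s_0;\dots;c_n,s_n)$ is defined in the same way, except that $c_0=o$ and all its labels are transient. We say that it \emph{ends in} $c_n$. The \emph{duration} $t(\cdot)$ of a path or history is the sum of its sojourns, and its \emph{size} is $|\cdot|=t(\cdot)+n$. Let $\Hs_c$ be the set of histories that end in $c$, and $\Hs_{c,t}$ the set of those with duration $t$. The concatenation $\alpha w$ merges two sojourns if $w$ starts with the label in which $\alpha$ ends.

``Almost every'' refers to Lebesgue measure on the sojourns, separately for each sequence of labels. On $\Hs_{c,t}$ we use Lebesgue measure on the corresponding simplices. Zero-dimensional pieces have mass one. By Fubini's theorem, a measurable subset of $\Hs_c$ is null if and only if it is null in almost every $\Hs_{c,t}$.

\subsection{Inferences}

A real Borel function $G$ of paths or histories is \emph{subexponential} if $\|G\|_\gamma:=\sup|G(\cdot)|e^{-\gamma|\cdot|}$ is finite for every $\gamma>0$. An \emph{inference} is a subexponential function $F$ of the paths that start with $o$. Its \emph{residual} after a history $\alpha$ is the function $F_\alpha(w):=F(\alpha w)$, defined on all paths.

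A family of real functions on a common domain is \emph{aligned} if there is a function $g$ such that every member equals $a+bg$ for some $a\in\R$ and $b\geq0$. For functions of paths, we require equality only almost everywhere. We may always take $g$ to be zero or a member of the family. A family indexed by a set of histories is \emph{essentially aligned} if it is aligned after a null set of histories is removed.

\subsection{Reward Functionals}

Choose $f_0\in\R$. For each transient label $c$ choose $r(c)\in\R$ and $\kappa(c)\geq0$, and for each $c'\neq c$ choose $\rho(c,c')\in\R$ and $\beta(c,c')\in[0,1]$. The corresponding \emph{reward functional} is
\begin{equation}\label{eq:reward}
F=f_0+\int_0^\tau B_t\,r(Y_t)\dd t+\sum_{t\leq\tau}B_{t-}\,\rho(Y_{t-},Y_t),
\qquad
B_t:=e^{-\int_0^t\kappa(Y_s)\dd s}\prod_{s\leq t}\beta(Y_{s-},Y_s),
\end{equation}
where the sum and product run over the changes of label. One can read $B_t$ as the probability of not having been killed by time $t$. Examples are the hitting time, the time spent in a label, the number of changes from one label to another, and the indicator of seeing a given label before the target.

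Splitting \eqref{eq:reward} at the end of a history $\alpha\in\Hs_c$ gives
\begin{equation}\label{eq:split}
F_\alpha=a(\alpha)+B(\alpha)\,G_c .
\end{equation}
Here $a(\alpha)$ and $B(\alpha)$ are the reward and weight accumulated along $\alpha$. The function $G_c$ is given by \eqref{eq:reward} with $f_0=0$, $Y_{0-}=c$ and $B_{0-}=1$. So the residuals of a reward functional are aligned on each $\Hs_c$.

\section{Imprecise-Markov Chains}\label{sec:imc}

\subsection{Sets of Processes \& Types}

A \emph{labelled space} is a finite state space $\X$, a map $\ell$ from $\X$ onto the labels, and an initial state $x_0$ with $\ell(x_0)=o$. The \emph{target} $A$ is the set of states with a terminal label. Bounds conditional on other initial states are covered by changing $x_0$ and $o$. The space \emph{has twins} if each transient label is carried by at least two states.

A rate matrix $Q$ on $\X$ has non-negative off-diagonal entries, and its rows $Q(x,\cdot)$ sum to zero. Let $\Q$ be a non-empty, compact and convex set of rate matrices with separately specified rows, that is, a product of sets of rows.

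We describe a process $(X_t)$ with $X_0=x_0$ by its jump intensities \citep{bremaud}.\footnote{\citet{kds} express compatibility with $\Q$ through derivatives of finite-dimensional conditional probabilities. We take the description by intensities as our definition.} These form a row $q_t$, which is a Borel function of the trajectory on $[0,t)$, and $q_t(y)$ is the rate of jumping to $y\neq X_{t-}$. The three types are as follows.
\begin{itemize}[nosep]
\item $\Pt{I}_\Q$ contains all processes for which $q_t$ is always the row at $X_{t-}$ of some matrix in $\Q$.
\item $\Pt{M}_\Q$ contains those with $q_t=R_t(X_{t-},\cdot)$ for a Borel function $R\colon t\mapsto R_t\in\Q$.
\item $\Pt{HM}_\Q$ contains those for which $R$ is constant.
\end{itemize}
We identify Markov chains with $R$, or with $Q$ if they are homogeneous. An inference is evaluated on the displayed path $Y_t=\ell(X_t)$. We denote its upper expectations over these sets by $\uE{HM}_\Q[F]\leq\uE{M}_\Q[F]\leq\uE{I}_\Q[F]$, and its lower expectations by $\lE{HM}_\Q[F]$, $\lE{M}_\Q[F]$ and $\lE{I}_\Q[F]$.

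\subsection{Class Structure}

Like \citet{krak}, we require the target to be absorbing and lower reachable \citep{debock}.

\begin{assumption}\label{ass:abs}
$Q(x,\cdot)=0$ for all $Q\in\Q$ and $x\in A$.
\end{assumption}

\begin{assumption}\label{ass:reach}
There are $\delta>0$ and sets $A=A_0\subset\dots\subset A_n=\X$ such that $\sum_{y\in A_k}Q(x,y)\geq\delta$ for all $Q\in\Q$, $k<n$ and $x\in A_{k+1}\setminus A_k$.
\end{assumption}

We call $\Q$ \emph{admissible} if it has all the properties listed so far. A \emph{model} is a labelled space with an admissible set. An inference is \emph{type-invariant} if in every model its three lower expectations agree and its three upper expectations agree. A rate matrix is \emph{positive} if it satisfies Assumption~\ref{ass:abs} and $Q(x,y)>0$ for all $x\in A^c$ and $y\neq x$.

Let $N$ be the number of jumps of $X$. For $0<t\leq\tau$, let $H_t$ be the history displayed during $[0,t)$. For $x\in A^c$, the \emph{occupation measure} of a process $P$ on $\Hs_{\ell(x)}$ is
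\[
\mu_P^x(S):=\E_P\int_0^\tau\I\{X_t=x,\ H_t\in S\}\dd t .
\]

\begin{lemma}\label{lem:basic}
Let $\Q$ be admissible, with total jump rates at most $\Lambda$, and let $P\in\Pt{I}_\Q$.
\begin{enumerate}[label=(\alph*),nosep]
\item There are $\gamma_0>0$ and $C$, depending only on $|\X|$, $\delta$ and $\Lambda$, such that $\E_P[e^{\gamma_0(\tau+N)}]\leq C$. This holds for any initial state.
\item The law of $Y$ and the measures $\mu_P^x$ are absolutely continuous.
\item Suppose that each sequence of transient labels from $o$ to $\ell(x)$ is displayed by a sequence of states from $x_0$ to $x$ along which the rates are positive for all $Q\in\Q$. Then $\mu_P^x$ has an almost everywhere positive density. In particular, this holds if all $Q\in\Q$ are positive.
\end{enumerate}
\end{lemma}

Hence inferences have finite expectations, and these do not change if we modify an inference on a null set.

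\section{Continuation Values}\label{sec:values}

Fix an inference $F$, and a Markov chain $R$ with values in an admissible set. For a history $\alpha$, define $U^R(\alpha)\in\R^\X$ by
\[
U^R(\alpha)(y):=\E[F(\alpha W)],
\]
where $W$ is the path displayed by a chain that starts in $y$ and uses the matrix $R_{t(\alpha)+s}$ at time $s$. This is the value of moving to $y$ at the end of $\alpha$. By Lemma~\ref{lem:basic}, the entries of $U^R$ are subexponential. Although $F$ is only measurable, some of them are regular in the last sojourn.

\begin{proposition}\label{prop:backward}
Let $\alpha_s\in\Hs_c$ have last sojourn $s$, with the earlier sojourns fixed, and let $\ell(x)=c$. Then $s\mapsto U^R(\alpha_s)(x)$ extends to a locally absolutely continuous function on $[0,\infty)$, and for almost all $s$,
\begin{equation}\label{eq:backward}
\frac{\mathrm d}{\mathrm ds}U^R(\alpha_s)(x)=-\bigl(R_{t(\alpha_s)}U^R(\alpha_s)\bigr)(x).
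\end{equation}
Its value at $s=0$ is $U^R(\alpha^-)(x)$, where $\alpha^-$ consists of the earlier sojourns. If there are none, it is the expectation of $F$ from $x$.
\end{proposition}

The next identity is a version, for functions of whole paths, of the performance difference formula of Markov decision theory \citep{cao}.

\begin{proposition}\label{prop:difference}
Let $P$ have intensities $q_t$ from an admissible set, possibly not the one that contains $R$. Then
\begin{equation}\label{eq:difference}
\E_P[F]-\E_R[F]=\E_P\int_0^\tau\bigl(q_t-R_t(X_t,\cdot)\bigr)\cdot U^R(H_t)\dd t .
\end{equation}
Consequently, with $\gamma>0$ and $C$ depending only on the constants of Lemma~\ref{lem:basic} for the two sets,
\begin{equation}\label{eq:lipschitz}
\bigl|\E_P[F]-\E_R[F]\bigr|\leq C\,\|F\|_\gamma\,\sup\|q_t-R_t(X_{t-},\cdot)\|_1 .
\end{equation}
\end{proposition}

The labelling and initial state are arbitrary here. So we may also apply this result to residuals, and to functions of the state trajectory.

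\subsection{Narrow Rate Sets}

Let $\{Q\}$ be admissible, and fix $x\in A^c$. Let $d\in\R^\X$ sum to zero and vanish at every $y\neq x$ with $Q(x,y)=0$. Let $\Q_\epsilon$ consist of the matrices obtained from $Q$ by adding $\theta d$ to row $x$, with $|\theta|\leq\epsilon$. This set has one uncertain parameter, and it is admissible for small $\epsilon$. Put
\[
D(\alpha):=d\cdot U^Q(\alpha),\qquad \nu(t):=\E_Q\bigl[\I\{X_t=x\}D(H_t)\bigr].
\]

\begin{proposition}\label{prop:first}
For each type $\star$, the upper and lower expectations of $F$ for $\Q_\epsilon$ are $\E_Q[F]\pm\epsilon\,\Gamma^\star+O(\epsilon^2)$, where
\[
\Gamma^{\mathrm{HM}}=\Bigl|\int_0^\infty\nu(t)\dd t\Bigr|,\qquad
\Gamma^{\mathrm{M}}=\int_0^\infty|\nu(t)|\dd t,\qquad
\Gamma^{\mathrm{I}}=\int|D|\dd\mu_Q^x .
\]
\end{proposition}

Since $\int\nu=\int D\dd\mu^x_Q$, the three types differ only in where the absolute value is taken. Their agreement thus restricts the sign of $D$, and letting $d$ vary turns this into alignment.

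\subsection{Aligned Values}

Conversely, if the continuation values are aligned, a row that is best on average is best after almost every history. Equation~\eqref{eq:difference} then gives the following.

\begin{proposition}\label{prop:verify}
Fix a labelled space.
\begin{enumerate}[label=(\alph*),nosep]
\item Suppose that for every positive $Q$, the vectors $U^Q(\alpha)$ are essentially aligned on each $\Hs_c$. Then $\uE{HM}_\Q[F]=\uE{I}_\Q[F]$ for all admissible $\Q$.
\item Suppose that for every $R$ with values in an admissible set of positive matrices, the vectors $U^R(\alpha)$ are essentially aligned on $\Hs_{c,t}$ for each $c$ and almost every $t$. Then $\uE{M}_\Q[F]=\uE{I}_\Q[F]$ for all admissible $\Q$.
\end{enumerate}
\end{proposition}

\section{Type-Invariance as Alignment}\label{sec:main}

We begin with a criterion that holds on any fixed space.

\begin{theorem}\label{thm:criterion}
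Fix a labelled space and an inference $F$. The following are equivalent.
\begin{enumerate}[label=(\roman*),nosep]
\item $\uE{HM}_\Q[F]=\uE{I}_\Q[F]$ for all admissible $\Q$.
\item For all admissible $\Q$, the three types give the same lower and the same upper expectation of $F$.
\item For every positive $Q$, the vectors $U^Q(\alpha)$ are essentially aligned on each $\Hs_c$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i). Take a positive $Q$ and a state $x$ with label $c$. For every rational $d$ that sums to zero, Proposition~\ref{prop:first} gives $|\int D\dd\mu_Q^x|=\int|D|\dd\mu_Q^x$. By Lemma~\ref{lem:basic}(c), $D$ has one sign almost everywhere on $\Hs_c$. After removing countably many null sets, Lemma~\ref{lem:signs} in Appendix~\ref{app:main} gives (iii). Condition (iii) also holds for $-F$, so it implies (ii) by Proposition~\ref{prop:verify}(a). Clearly (ii) implies (i).
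\end{proof}

\begin{example}\label{ex:local}
Let every state be its own label. Let $F=u(T)$, where $T$ is the total time spent in $x_0$, and $u$ is bounded and non-decreasing. If $\alpha$ has spent time $s$ in $x_0$, then $U^Q(\alpha)=u(s)\ones+\E_Q[u(s+T)-u(s)]\,h$, where $h(y)$ is the probability of visiting $x_0$ from $y$. So (iii) holds, although $F$ need not be a reward functional.
\end{example}

Such exceptions disappear when labels are repeated. The reason is that the difference between the values of two states with the same label can be followed along a path. It measures the weight $B_t$ in \eqref{eq:reward}, and alignment forces it to evolve multiplicatively. This is the central step of the paper.

\begin{proposition}\label{prop:rigid}
Fix an inference $F$ and a labelled space with twins. There is an open and dense set of positive matrices $Q$ with the following property. If the vectors $U^Q(\alpha)$ are essentially aligned on each $\Hs_c$, then $F$ equals a reward functional almost everywhere.
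\end{proposition}

To separate the Markov type from the other two, we build models in which the uncertain state is visited only once.

\begin{proposition}\label{prop:tests}
Let $c$ be a transient label.
\begin{enumerate}[label=(\alph*),nosep]
\item If $\uE{M}_\Q[F]=\uE{I}_\Q[F]$ in every model, then the residuals $F_\alpha$ are essentially aligned on $\Hs_{c,t}$ for almost every $t$.
\item If the residuals $F_\alpha$ are not essentially aligned on $\Hs_c$, then some labelled space has a family $\Q_\epsilon$ as in Proposition~\ref{prop:first} with $\Gamma^{\mathrm{HM}}=0<\Gamma^{\mathrm{M}}$.
\end{enumerate}
\end{proposition}

By Lemma~\ref{lem:basic}(b), aligned residuals give aligned continuation values: on $\Hs_c$ for homogeneous chains, and on $\Hs_{c,t}$ for all Markov chains. We can now prove our first main result.

\begin{theorem}\label{thm:class}
For an inference $F$, the following are equivalent.
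\begin{enumerate}[label=(\roman*),nosep]
\item $F$ equals a reward functional almost everywhere.
\item $F$ is type-invariant.
\item On some labelled space with twins, $\uE{HM}_\Q[F]=\uE{I}_\Q[F]$ for all admissible $\Q$.
\item $\uE{HM}_\Q[F]=\uE{M}_\Q[F]$ in every model.
\item There is a constant $K$ such that, in every model,
$\uE{M}_\Q[F]-\lE{M}_\Q[F]\leq K\bigl(\uE{HM}_\Q[F]-\lE{HM}_\Q[F]\bigr)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Equation~\eqref{eq:split} and Theorem~\ref{thm:criterion} show that (i) implies (ii), which clearly implies (iii), (iv) and (v). Theorem~\ref{thm:criterion} and Proposition~\ref{prop:rigid} show that (iii) implies (i).

Assume (iv) or (v). By Proposition~\ref{prop:first}, no family $\Q_\epsilon$ has $\Gamma^{\mathrm{HM}}=0<\Gamma^{\mathrm{M}}$. By Proposition~\ref{prop:tests}(b), the residuals are essentially aligned on each $\Hs_c$. Hence so are the vectors $U^Q(\alpha)$, for every positive $Q$ on any space with twins. Proposition~\ref{prop:rigid} gives (i).
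\end{proof}

Replacing $F$ by $-F$ shows that lower expectations may be used in (iii) and (iv). The proof also shows how invariance fails. If $F$ is not almost everywhere a reward functional, then on any space with twins it fails for arbitrarily narrow one-parameter sets around a generic positive matrix. On a suitable larger space, the homogeneous bounds are $O(\epsilon^2)$ apart while the Markov bounds are of order $\epsilon$ apart.

Our second main result concerns the Markov assumption alone.

\begin{theorem}\label{thm:markov}
For an inference $F$, the following are equivalent.
\begin{enumerate}[label=(\roman*),nosep]
\item $\uE{M}_\Q[F]=\uE{I}_\Q[F]$ in every model.
\item $\lE{M}_\Q[F]=\lE{I}_\Q[F]$ in every model.
\item For each transient $c$ and almost every $t$, there is a function $G_{c,t}$ such that almost every $\alpha\in\Hs_{c,t}$ satisfies
$F(\alpha w)=a(\alpha)+b(\alpha)\,G_{c,t}(w)$ for almost all $w$, with $b(\alpha)\geq0$.
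\end{enumerate}
\end{theorem}

\begin{proof}
Propositions~\ref{prop:tests}(a) and~\ref{prop:verify}(b) show that (i) and (iii) are equivalent. Condition (iii) holds for $F$ if and only if it holds for $-F$.
\end{proof}

For instance, let $c_1$ and $c_2$ be distinct transient labels other than $o$. The indicator of seeing both violates (iii): after one of them has been seen, the residual is the indicator of seeing the other. We close with three further consequences.

\begin{corollary}\label{cor:hitting}
Fix a state space with $|A^c|\geq2$, an initial state in $A^c$, and a subexponential function $u$. Then $\uE{M}_\Q[u(\tau)]=\uE{I}_\Q[u(\tau)]$ for all admissible $\Q$. These equal $\uE{HM}_\Q[u(\tau)]$ for all admissible $\Q$ if and only if, almost everywhere, $u(t)=a+bt$ or $u(t)=a+be^{-\kappa t}$ with $\kappa>0$.
\end{corollary}

\begin{proof}
Use one transient and one terminal label. Then $\Hs_{o,t}$ is a single history, so Theorem~\ref{thm:markov} applies. The space has twins, and \eqref{eq:reward} reduces to $f_0+r\int_0^\tau e^{-\kappa s}\dd s+\rho e^{-\kappa\tau}$.
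\end{proof}

\begin{corollary}
A type-invariant inference that depends only on the labels displayed up to a fixed time $T$ is almost everywhere constant.
\end{corollary}

\begin{proof}
By \eqref{eq:split}, the residual after $(o,s)$ is $a+e^{-\kappa(o)s}G_o$ for almost every $s$. It is constant for $s>T$. So $G_o$ is almost everywhere constant, and so is $F=f_0+G_o$.
\end{proof}

\begin{corollary}
Let $F=f(Y_{t_1},\dots,Y_{t_n})$ with $0<t_1<\dots<t_n$. Then $\uE{M}_\Q[F]=\uE{I}_\Q[F]$ in every model if and only if there are real functions $\rho_k$ and non-negative functions $\beta_k$ such that
\[
F=\sum_{k=1}^n\rho_k(Y_{t_k})\prod_{j<k}\beta_j(Y_{t_j}).
\]
\end{corollary}

\begin{proof}
Such a function clearly satisfies Theorem~\ref{thm:markov}(iii). Conversely, let $1\leq k<n$ and $t\in(t_k,t_{k+1})$. Each sequence $(c_1,\dots,c_k)$ of transient labels occurs at the times $t_1,\dots,t_k$ on a subset of $\Hs_{o,t}$ of positive measure. Each possible continuation also has positive measure. So (iii) makes the functions $f(c_1,\dots,c_k,\cdot)$ aligned on the possible continuations.

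Let $g_k$ be a non-constant one among them, or zero if there is none. Put $g_0=f$ and $g_n=0$. For transient $c$, the function $g_{k-1}(c,\cdot)$ is zero or belongs to the $k$th family. Hence it equals $\rho_k(c)+\beta_k(c)g_k$ with $\beta_k(c)\geq0$. For terminal $c$ there is only one continuation, so the same holds with $\beta_k(c)=0$. Iterating gives the formula.
\end{proof}

\section{Summary \& Conclusion}\label{sec:summary}

Every inference falls into one of three classes. If it is almost everywhere a reward functional, the three types agree. If it is not, but satisfies Theorem~\ref{thm:markov}(iii), then the Markov assumption never matters, while homogeneity can matter by an arbitrarily large factor. In all other cases each of the two assumptions matters in some model. In particular, there is no inference for which homogeneity is always irrelevant and the Markov assumption is not.

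Three questions remain open here. For spaces without twins we have the criterion of Theorem~\ref{thm:criterion} but no explicit list, and Example~\ref{ex:local} shows that the list is longer. We have excluded functions of exponential growth, whose expectations may be infinite. Finally, our paths always reach the target, so we do not classify inferences about the infinitely remote future, such as long-run averages.

\appendix

\section{Proofs for Sections~\ref{sec:imc} and~\ref{sec:values}}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
Let $h=1/|\X|$. Whatever its past, a process in $A_{k+1}\setminus A_k$ makes its next jump within time $h$, and into $A_k$, with probability at least $\int_0^h\delta e^{-\Lambda s}\dd s$. So the conditional probability of absorption within one more time unit is bounded away from zero, and $\tau$ has a uniform exponential tail. The number of jumps by time $t$ is dominated by a Poisson variable with mean $\Lambda t$. For small fixed $\eta>0$, both terms in
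\[
P(\tau+N>n)\leq P(\tau>\eta n)+P\bigl(\text{more than $(1-\eta)n$ jumps by time $\eta n$}\bigr)
\]
therefore decay exponentially in $n$. This proves (a).

For a fixed sequence of states, the times spent in them have a density. It is the product of the rates of the jumps, multiplied by the exponential of minus the integrated total rate. The same formula, with the last sojourn unfinished, gives the occupation density. Sojourns in labels are obtained by adding consecutive sojourns in states. This map preserves absolute continuity, and it takes positive densities to positive densities. This proves (b) and (c).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:backward}]
Let $t_0$ be the sum of the earlier sojourns. Conditioning on the first jump from $x$ gives
\[
U^R(\alpha_s)(x)=\int_s^\infty\exp\Bigl(\int_s^vR_{t_0+v'}(x,x)\dd v'\Bigr)\sum_{y\neq x}R_{t_0+v}(x,y)\,U^R(\alpha_v)(y)\dd v .
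\]
The right-hand side is locally absolutely continuous on $[0,\infty)$, and differentiating it gives \eqref{eq:backward}. At $s=0$ it is the same first-jump decomposition of the stated initial value.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:difference}]
Write $U=U^R$. The process $U(H_t)(X_t)$ tends to $\E_R[F]$ as $t\downarrow0$, and equals $F$ at $t=\tau$. By Proposition~\ref{prop:backward} it is right-continuous, and absolutely continuous between the jumps of $X$. So along every trajectory that reaches $A$,
\[
F=\E_R[F]+\sum_{t\leq\tau}\bigl(U(H_t)(X_t)-U(H_t)(X_{t-})\bigr)-\int_0^\tau R_t(X_t,\cdot)\cdot U(H_t)\dd t ,
\]
where the sum runs over the jumps of $X$. Let $\gamma$ be half the smaller of the two constants $\gamma_0$. By Lemma~\ref{lem:basic}(a), $\|U(\alpha)\|_\infty\leq C\|F\|_\gamma e^{\gamma|\alpha|}$, and all terms are $P$-integrable. The history $H_t$ is predictable. So the compensation formula \citep{bremaud} shows that the sum has the same expectation as $\int_0^\tau q_t\cdot U(H_t)\dd t$. This proves \eqref{eq:difference}. The bound on $U$ and Lemma~\ref{lem:basic}(a) then give \eqref{eq:lipschitz}.
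\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:first}]
A process $P\in\Pt{I}_{\Q_\epsilon}$ is specified by a function $\theta_t\in[-\epsilon,\epsilon]$ of the past. By \eqref{eq:difference},
\[
\E_P[F]-\E_Q[F]=\E_P[Z_\theta],\qquad Z_\theta:=\int_0^\tau\theta_t\,\I\{X_t=x\}\,D(H_t)\dd t .
\]
As a function of the state trajectory, $Z_\theta$ is subexponential, with $\|Z_\theta\|_\gamma=O(\epsilon)$ uniformly in $\theta$. So \eqref{eq:lipschitz} gives $\E_P[Z_\theta]=\E_Q[Z_\theta]+O(\epsilon^2)$, again uniformly. It remains to optimize $\E_Q[Z_\theta]$. For the three types, the maximum is attained by taking $\theta_t$ equal to $\epsilon$ times the sign of $\int\nu$, of $\nu(t)$, and of $D(H_t)$, respectively. The opposite signs attain the minimum.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:verify}]
Let $J$ be the positive matrix with $J(x,y)=1$ for all $x\in A^c$ and $y\neq x$. For $\eta\in(0,1]$, the set $\Q':=\Q+\eta J$ is admissible and consists of positive matrices. The constants of Lemma~\ref{lem:basic} can be chosen independently of $\eta$.

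\emph{An optimal chain exists.} In case (a), let $R$ maximize $\E_R[F]$ over $\Pt{HM}_{\Q'}$. It exists by compactness and \eqref{eq:lipschitz}. In case (b), we maximize over $\Pt{M}_{\Q'}$. Since $\Q'$ is compact and convex, the functions with values in $\Q'$ form a sequentially compact set in the weak-$*$ topology of $L^\infty$. For a fixed sequence of states, the jump times have density
\[
\prod_iR_{t_i}(x_{i-1},x_i)\cdot\exp\Bigl(\sum_i\int_{t_{i-1}}^{t_i}R_s(x_{i-1},x_{i-1})\dd s\Bigr).
\]
Along a weak-$*$ convergent sequence, the product converges weak-$*$, because its factors depend on different variables. The exponential converges pointwise and boundedly. So the contribution to $\E_R[F]$ of the trajectories with $\tau+N\leq n$ converges. The remainder is uniformly small for large $n$, by Lemma~\ref{lem:basic}(a). Hence a maximizer $R$ exists in this case too.

\emph{Its rows are best on average.} Let $R'$ be another chain of the same type for $\Q'$, and put $R^\epsilon=R+\epsilon(R'-R)$. By optimality and \eqref{eq:difference},
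\[
0\geq\E_{R^\epsilon}[F]-\E_R[F]=\epsilon\,\E_{R^\epsilon}[Z],\qquad Z:=\int_0^\tau(R'_t-R_t)(X_t,\cdot)\cdot U^R(H_t)\dd t .
\]
Letting $\epsilon\to0$ and using \eqref{eq:lipschitz} gives $\E_R[Z]\leq0$. Since rows are separately specified, we may let $R'$ differ from $R$ in a single row $x$. In case (a), it follows that $R(x,\cdot)$ maximizes $q\cdot\int U^R\dd\mu_R^x$ over the rows $q$ of $\Q'$ at $x$. In case (b), we change the row on an arbitrary Borel set of times, to an element of a countable dense set of rows. It follows that, for almost every $t$, the row $R_t(x,\cdot)$ maximizes $q\cdot\E_R[\I\{X_t=x\}U^R(H_t)]$.

\emph{They are best after almost every history.} By Lemma~\ref{lem:basic}(c), these averages integrate $U^R$ against a positive density on $\Hs_{\ell(x)}$ or $\Hs_{\ell(x),t}$. By hypothesis, $U^R(\alpha)=a(\alpha)\ones+b(\alpha)g$ almost everywhere on that set, with $b\geq0$. So either $U^R(\alpha)$ is a constant vector for almost all $\alpha$, or the average is a positive multiple of $g$ plus a constant vector. Rows sum to zero. In both cases, therefore, $R_{t(\alpha)}(x,\cdot)$ maximizes $q\cdot U^R(\alpha)$ for almost every $\alpha\in\Hs_{\ell(x)}$.

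\emph{Conclusion.} Let $P\in\Pt{I}_\Q$. Then $q_t+\eta J(X_{t-},\cdot)$ is a row of $\Q'$. By the last step, Lemma~\ref{lem:basic}(b) and \eqref{eq:difference},
\[
\E_P[F]-\E_R[F]\leq-\eta\,\E_P\int_0^\tau J(X_t,\cdot)\cdot U^R(H_t)\dd t=O(\eta).
\]
The chain $R-\eta J$ has the required type for $\Q$, and its expectation is within $O(\eta)$ of $\E_R[F]$ by \eqref{eq:lipschitz}. Let $\eta\to0$.
\end{proof}

\section{Proofs and Lemmas for Section~\ref{sec:main}}\label{app:main}

\begin{lemma}\label{lem:signs}
Consider a family of real functions on a countable set. Suppose that, for every finitely supported rational $d$ that sums to zero, $d\cdot u$ does not take both a positive and a negative value as $u$ ranges over the family. Then the family is aligned.
\end{lemma}

\begin{proof}
If all members are constant there is nothing to prove, so let $g$ be a non-constant member. Suppose that a member $u$ is not of the form $a+bg$ with $b\geq0$. Two points at which $g$ differs determine $a$ and $b$. So the failure already occurs on a finite set on which $g$ is not constant, and $u$ is not constant there either. Center both functions on this set and scale them to unit Euclidean length. This gives distinct vectors $\tilde g$ and $\tilde u$. Then $d=\tilde g-\tilde u$ sums to zero, and $d\cdot g>0>d\cdot u$. A rational approximation of $d$ gives a contradiction.
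\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
For each transient label $c$, choose distinct states $y_c$ and $y_c'$ that carry it. For $\alpha\in\Hs_c$ define the \emph{gap}
\[
b^Q(\alpha):=U^Q(\alpha)(y_c)-U^Q(\alpha)(y_c').
\]
Call $c$ \emph{regular} for $Q$ if the gap is not almost everywhere zero on $\Hs_c$. Call it \emph{flat} if $U^Q(\alpha)$ is a constant vector for almost all $\alpha\in\Hs_c$.

\emph{Step 1: for generic $Q$, every label is regular or flat.} Let $\mathcal Z_c$ be the set of positive $Q$ for which $c$ is not regular. By \eqref{eq:lipschitz}, $U^Q(\alpha)$ is continuous in $Q$. So $\mathcal Z_c$ is relatively closed, and its boundary is nowhere dense. It suffices to show that $c$ is flat for every $Q$ in the interior of $\mathcal Z_c$. The required open and dense set is then the complement of these finitely many boundaries.

Write $y=y_c$ and $y'=y_c'$, and let $Q\in\mathcal Z_c$. The gap is continuous in the last sojourn and vanishes almost everywhere. So \eqref{eq:backward} gives $(QU^Q(\alpha))(y)=(QU^Q(\alpha))(y')$ for almost all $\alpha\in\Hs_c$. Let $\hat Q$ be the positive matrix that agrees with $Q$ outside row $y'$, and has
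\[
\hat Q(y',y)=Q(y,y'),\qquad \hat Q(y',z)=Q(y,z)\quad\text{for $z\notin\{y,y'\}$}.
\]
Since the gap vanishes, almost all $\alpha\in\Hs_c$ satisfy
\[
(\hat QU^Q(\alpha))(y')=(QU^Q(\alpha))(y)=(QU^Q(\alpha))(y').
\]
By Fubini's theorem, for almost every $\alpha$ the same holds for almost every extension of $\alpha$ that ends in $c$. Apply \eqref{eq:difference} to the residual $F_\alpha$, with $P=\hat Q$, $R=Q$ and any initial state in $A^c$. The integrand vanishes almost everywhere, and the entries of $U$ on $A$ do not depend on the rates. Hence $U^{\hat Q}(\alpha)=U^Q(\alpha)$ for almost all $\alpha$.

Now let $Q$ be interior to $\mathcal Z_c$, and let $z\neq y'$. Increase the rate $Q(y',z)$ slightly, to obtain $Q'\in\mathcal Z_c$. The matrix $\hat Q$ does not depend on row $y'$ of $Q$, so $U^{Q'}=U^{\hat Q}=U^Q$ almost everywhere. Subtracting the equations \eqref{eq:backward} for $Q$ and $Q'$ at $y'$ gives $U^Q(\alpha)(z)=U^Q(\alpha)(y')$ for almost all $\alpha\in\Hs_c$. As $z$ is arbitrary, $c$ is flat.

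\emph{Step 2: the form of $F$.} Fix a generic $Q$ for which the alignment hypothesis holds, and drop it from the notation. For $\alpha\in\Hs_c$ put $a(\alpha):=U(\alpha)(y_c')$.

If $c$ is regular, the vector $g$ that aligns the $U(\alpha)$ takes different values at $y_c$ and $y_c'$. Exchange these two states if necessary, so that $g(y_c)>g(y_c')$. Shift and scale $g$ to a vector $g_c$ with $g_c(y_c)=1$ and $g_c(y_c')=0$. If $c$ is flat, put $g_c=0$. In both cases,
\begin{equation}\label{eq:rep}
U(\alpha)=a(\alpha)\ones+b(\alpha)\,g_c\quad\text{and}\quad b(\alpha)\geq0\qquad\text{for almost all $\alpha\in\Hs_c$,}
\end{equation}
where $b$ is the gap. Define
\[
r(c):=-(Qg_c)(y_c'),\qquad \kappa(c):=(Qg_c)(y_c)-(Qg_c)(y_c').
\]
For transient $c'\neq c$, define
\[
\rho(c,c'):=g_c(y'_{c'}),\qquad \beta(c,c'):=g_c(y_{c'})-g_c(y'_{c'}).
\]
For terminal $c'$, put $\beta(c,c'):=0$ and $\rho(c,c'):=g_c(z)$, where $z$ is any state with label $c'$.

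By Fubini's theorem, almost every path has the following property. Equation~\eqref{eq:rep} holds at the end of each of its sojourns, and at almost every time within each of them. Follow $a$ and $b$ along such a path. By Proposition~\ref{prop:backward}, they are absolutely continuous during a sojourn in $c$, with
\[
\dot a=r(c)\,b,\qquad \dot b=-\kappa(c)\,b .
\]
At a change from $c$ to a transient $c'$, the last part of that proposition shows that $(a,b)$ becomes $(a+\rho(c,c')b,\ \beta(c,c')b)$. At the final change, to a terminal $c'$, we have $F=a+\rho(c,c')b$. Let $a_0$ and $b_0$ be the values at time zero, which do not depend on the path. Then $b=b_0B$ almost everywhere, and $F$ is almost everywhere given by \eqref{eq:reward}, with constant $a_0$ and rewards $b_0r$ and $b_0\rho$.

\emph{Step 3: the range of the parameters.} The gap is almost everywhere non-negative, and continuous in the last sojourn. So $b_0\geq0$. If $b_0=0$ then $F$ is almost everywhere constant, so assume that $b_0>0$. For flat $c$, all parameters $r(c)$, $\kappa(c)$, $\rho(c,\cdot)$ and $\beta(c,\cdot)$ vanish. For regular $c$, we have $b>0$ on a set of positive measure. Hence $\beta(c,c')\geq0$, with equality if $c'$ is flat. Moreover, some sequence of labels from $o$ to $c$ has a positive product of factors $\beta$.

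The gap is subexponential, and $B$ is continuous in the sojourns, so $B$ is subexponential too. Prolonging a sojourn shows that $\kappa(c)\geq0$. Repeating a cycle of regular labels with short sojourns shows that the product of the $\beta$ around it is at most one. So for regular $c$, the supremum $M(c)$ of these products over all label sequences from $o$ to $c$ is finite and positive, and $M(o)=1$. For regular $c$ and $c'$, replace $\beta(c,c')$ by $M(c)\beta(c,c')/M(c')$, which lies in $[0,1]$. Multiply the rewards collected in or on leaving $c$ by $M(c)$. While $B_t$ is non-zero, this divides it by $M(Y_t)$. So \eqref{eq:reward} is unchanged, and its parameters now have the required range.
\end{proof}

The test models of Proposition~\ref{prop:tests} are made of \emph{lines}. A line is a finite sequence of pairs $(c_i,\lambda_i)$ of a transient label and a positive rate, in which labels may repeat. It displays $c_i$ for an exponential time with rate $\lambda_i$, and then moves on. It can be realized with one state for each pair. A line followed by a terminal label generates a random path; we allow the sequence of pairs to be empty in this case. A line that starts with $o$ and has no terminal label generates a random history. We write $G(L)$ for the expectation of $G$ under a line $L$. Let $\mathcal L$ be the countable set of lines with rational rates and a terminal label.

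For a path or history $w$, let $L_m(w)$ be the line that replaces each sojourn $(c_i,s_i)$ by $m$ copies of $(c_i,m/s_i)$. The next lemma is a form of the Post--Widder inversion formula \citep{widder}.

\begin{lemma}\label{lem:lines}
If $G$ is subexponential, then $w\mapsto G(L_m(w))$ is continuous in the sojourns, and converges to $G$ in $L^1_{\mathrm{loc}}$ as $m\to\infty$. In particular, a subexponential function of paths with $G(L)=0$ for all $L\in\mathcal L$ vanishes almost everywhere.
\end{lemma}

\begin{proof}
Fix a sequence of labels. The sojourns generated by $L_m(w)$ are $s_i\xi_i$, where the $\xi_i$ are independent gamma variables with mean $1$ and variance $1/m$. Their density depends continuously on $s$, which gives continuity by dominated convergence. For a compact set $S$ of sojourn vectors,
\[
\int_S|G(L_m(w))-G(w)|\dd s\leq\E\int_S|G(s\xi)-G(s)|\dd s .
\]
The inner integral on the right tends to zero as $\xi\to\ones$, since dilations act continuously on $L^1_{\mathrm{loc}}$. It is at most a constant times $\exp(\frac14\sum_i\xi_i)$, so it is uniformly integrable over $m$. This proves convergence. For the last claim, $G(L_m(w))$ vanishes for rational sojourns, and hence for all sojourns.
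\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tests}]
For a finitely supported rational $d$ on $\mathcal L$ that sums to zero, define the subexponential function
\[
D_d(\alpha):=\sum_{L}d(L)\,F_\alpha(L),\qquad\alpha\in\Hs_c .
\]
Suppose that each $D_d$ has one sign almost everywhere on a set $\Hs$, which is $\Hs_c$ or some $\Hs_{c,t}$. Remove countably many null sets. By Lemma~\ref{lem:signs}, the functions $L\mapsto F_\alpha(L)$ are then aligned. By Lemma~\ref{lem:lines}, so are the residuals themselves. It therefore suffices to study the sign of $D_d$.

Fix a non-zero $d$. Both models below contain a state $x$ with label $c$. It jumps at equal positive rates to the first states of disjoint copies of the lines in the support of $d$, and nowhere else. We regard $d$ as a vector on these first states. Any unused label is put on an extra state, which jumps straight to $A$ if the label is transient. In Proposition~\ref{prop:first} we then have $D=D_d$, whatever precedes $x$.

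(a) Take one further state for each transient label, with $x_0$ the one labelled $o$. Let each of them jump at unit rate to each of the others and to $x$. By hypothesis, $\Gamma^{\mathrm M}=\Gamma^{\mathrm I}$. So for almost every $t$,
\[
\bigl|\E_Q[\I\{X_t=x\}D_d(H_t)]\bigr|=\E_Q\bigl[\I\{X_t=x\}\,|D_d(H_t)|\bigr].
\]
By Lemma~\ref{lem:basic}(c), $\mu_Q^x$ has a positive density on $\Hs_c$. Hence, for almost every $t$, the function $D_d$ has one sign almost everywhere on $\Hs_{c,t}$. There are only countably many $d$, so (a) follows.

(b) By the first paragraph, some $D=D_d$ takes both signs on subsets of $\Hs_c$ of positive measure. Put $\tilde D(\alpha)=e^{-t(\alpha)}D(\alpha)$. By Lemma~\ref{lem:lines}, along a subsequence we have $D(L_m(\alpha))\to D(\alpha)$ and $\tilde D(L_m(\alpha))\to\tilde D(\alpha)$ for almost all $\alpha$. Choose two such histories $\alpha^+$ and $\alpha^-$, of different durations, with $D(\alpha^+)>0>D(\alpha^-)$. For a large $m$ in the subsequence, the lines $L^\pm=L_m(\alpha^\pm)$ satisfy
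\begin{equation}\label{eq:two}
D(L^+)>0>D(L^-),\qquad \frac{\tilde D(L^+)}{D(L^+)}\neq\frac{\tilde D(L^-)}{D(L^-)} .
\end{equation}
Add the pair $(o,\Lambda)$ at the start of both lines, and $(c,\Lambda)$ at the end. As $\Lambda\to\infty$, the densities of the extended lines converge in $L^1$ to the original ones, with uniformly bounded exponential moments. So \eqref{eq:two} holds for the extended lines if $\Lambda$ is large. From now on $L^\pm$ denote these. Choose $p\in(0,1)$ with $pD(L^+)+(1-p)D(L^-)=0$. By \eqref{eq:two}, $p\tilde D(L^+)+(1-p)\tilde D(L^-)\neq0$.

Realize the two lines with a common first state $x_0$ and a common last state $x$, both with total exit rate $\Lambda$. Let $x_0$ branch into $L^+$ with probability $p$, and into $L^-$ otherwise. The state $x$ is visited exactly once and left at rate $\Lambda$. So $\Lambda\mu_Q^x$ is the law of the history at the moment of leaving $x$, which is the mixture of the laws of $L^+$ and $L^-$. Therefore
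\[
\Lambda\int_0^\infty\nu(t)\dd t=pD(L^+)+(1-p)D(L^-)=0,
\qquad
\Lambda\int_0^\infty e^{-t}\nu(t)\dd t=p\tilde D(L^+)+(1-p)\tilde D(L^-)\neq0 .
\]
Hence $\Gamma^{\mathrm{HM}}=0<\Gamma^{\mathrm M}$.
\end{proof}

\end{document}
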